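# A Sharp Density Condition for Gabor Frames with the First Hermite Window on Arbitrary Separated Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Beurling density that guarantees the frame property for time-frequency shifts of the first Hermite function along an arbitrary separated set. Every set of lower density greater than 5 yields a frame, and an explicit set of density 5 does not. We also show that the corresponding threshold, which equals 1 for Gaussian windows, is at least 4/3 for every other Schwartz window.

## I. Introduction

By the theorem of Lyubarskii, Seip, and Wallstén [1]–[3], the time-frequency (TF) shifts of a Gaussian along a separated set $\Lambda$ form a frame for $L^2(\mathbb R)$ if and only if the lower Beurling density of $\Lambda$ exceeds 1. No structure is required of $\Lambda$. For other windows, it is natural to ask whether *some* density guarantees a frame on every separated set, and what the smallest such density is. What is known depends strongly on the structure of $\Lambda$.

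*Lattices:* Gröchenig and Lyubarskii [4] proved that the $n$th Hermite function generates a frame on every lattice of density greater than $n+1$. For the first Hermite function, Lyubarskii and Nes [5] found an infinite family of rectangular lattices of density greater than 1 that do not give frames. Faulhuber and Petersen [6] recently determined all rectangular lattices that do.

*Arbitrary sets:* A well-localized window generates a frame whenever the holes of the separated set $\Lambda$ are small enough [7]. No density condition implies this hypothesis, because a set of high density can have large holes. On the negative side, Ulanovskii and Zlotnikov [8] constructed periodic non-frame sets of density greater than 1 for even and odd windows. Belov and Mironov [9] proved that, among windows with a continuous Zak transform, density greater than 1 suffices only for Gaussians. Their counterexamples have density $1+2/M^2$, where $M$ is a large integer depending on the window. These results leave open whether a larger density suffices.

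*Contributions:* We study the smallest density $D^*(g)$ above which every separated set yields a frame with the window $g$. We obtain the following results.

- *First Hermite window:* We prove that $D^*(g)=5$. To the best of our knowledge, $D^*(g)$ was not previously known to be finite for any non-Gaussian window.
- *General windows:* We prove that $D^*(g)\ge 4/3$ for every non-Gaussian Schwartz window. For this class, a universal constant thus replaces the window-dependent excess $2/M^2$ in [9].

*Proof techniques:* The frame criterion of Gröchenig, Ortega-Cerdà, and Romero [10] reduces the upper bound to counting solutions of $r(z)=\bar z$ for a meromorphic function $r$. We compare this equation with a rational one and apply the bound of Khavinson and Neumann [11]. The main difficulty is that solutions may be degenerate and may disappear under approximation. The matching example is the known configuration of five critical points on the hexagonal torus [12]. For general windows, we combine the index argument of [9] with an averaging argument over the finite Weyl–Heisenberg group.

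*Notation:* $B(z,R)$ is the open disc with center $z$ and radius $R$, and $\#A$ is the cardinality of $A$. The modulus of a meromorphic function is taken to be $\infty$ at a pole. The degree of a rational function is its number of poles on the Riemann sphere, counted with multiplicity. The letter $C$ denotes constants that may change from line to line.

## II. Signal Model and Frame Criterion

For $\lambda=(x,y)\in\mathbb R^2$, let $g_\lambda(t)=g(t-x)e^{2\pi i yt}$. The system $\mathcal G(g,\Lambda)=\{g_\lambda\}_{\lambda\in\Lambda}$ is a *frame* if there are $0<A\le A'<\infty$ such that
$$A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,g_\lambda\rangle|^2\le A'\|f\|^2\qquad\text{for all } f\in L^2(\mathbb R).$$
The set $\Lambda$ is *separated* if the distances between its points are bounded away from zero. Its lower Beurling density is
$$D^-(\Lambda)=\liminf_{R\to\infty}\ \inf_{z}\frac{\#(\Lambda\cap B(z,R))}{\pi R^2}.$$
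We define
$$D^*(g)=\inf\{D:\ \mathcal G(g,\Lambda)\text{ is a frame for every separated }\Lambda\text{ with }D^-(\Lambda)>D\}.$$
We write $h_0(t)=e^{-\pi t^2}$ and $h_1(t)=te^{-\pi t^2}$. A *Gaussian* is a nonzero multiple of $e^{-\alpha t^2+\beta t}$ with $\alpha,\beta\in\mathbb C$ and $\operatorname{Re}\alpha>0$.

Let $M^\infty$ be the space of tempered distributions $f$ for which $\langle f,(h_0)_\lambda\rangle$ is bounded in $\lambda$. A *weak limit* of a separated set $\Lambda$ is a set whose counting measure is a vague limit of the counting measures of translates of $\Lambda$. The set $\Lambda$ is itself a weak limit. Every weak limit $\Gamma$ is separated and satisfies $D^-(\Gamma)\ge D^-(\Lambda)$. We use the following result.

**Frame criterion** [10, Th. 5.1]. *Let $g\neq0$ be a Schwartz function and let $\Lambda$ be separated. Then $\mathcal G(g,\Lambda)$ is a frame if and only if, for every weak limit $\Gamma$ of $\Lambda$, the only $f\in M^\infty$ with $\langle f,g_\lambda\rangle=0$ for all $\lambda\in\Gamma$ is $f=0$.*

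The Bargmann transform
$$F(z)=\int f(t)\,e^{2\pi tz-\pi t^2-\pi z^2/2}\,dt$$
maps $M^\infty$ bijectively onto the space $\mathcal F$ of entire functions satisfying $|F(z)|\le Ce^{\pi|z|^2/2}$ [13]. Let $g(t)=(t+c)e^{-\pi t^2}$ with $c\in\mathbb C$, and identify $\lambda=(x,y)$ with $z=x-iy$. Differentiating under the integral gives
$$\langle f,g_\lambda\rangle=\frac{1}{2\pi}\,e^{-\pi|z|^2/2-i\pi xy}\,\bigl[F'(z)-\pi(\bar z+b)F(z)\bigr],\qquad b=-2\bar c. \tag{1}$$

## III. Density Threshold of the First Hermite Window

### A. Upper Bound

**Theorem 1.** *Let $g=h_1$ or, more generally, $g(t)=(t+c)e^{-\pi t^2}$ with $c\in\mathbb C$. Then $\mathcal G(g,\Lambda)$ is a frame for every separated set $\Lambda$ with $D^-(\Lambda)>5$.*

*Proof:* See Appendix A. ∎

### B. Lower Bound

**Theorem 2.** *Tile the plane by equilateral triangles whose vertices form a lattice of density 1. Let $\Lambda$ consist of the centers of the triangles and the midpoints of their edges. Then $D^-(\Lambda)=5$, and $\mathcal G(h_1,\Lambda)$ is not a frame.*

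*Proof:* See Appendix B. ∎

### C. Discussion of the Bounds

Theorems 1 and 2 give
$$D^*(h_1)=5,$$
and they show that the inequality in Theorem 1 must be strict. Every lattice of density greater than 2 gives a frame with $h_1$ [4]. Hence, in contrast to the Gaussian case, giving up the lattice structure raises the required density.

For $b=0$ and $F(z)\ne0$, the bracket in (1) vanishes exactly at the critical points of the spectrogram $|F(z)|^2e^{-\pi|z|^2}$. Suppose the spectrogram is doubly periodic and $F$ has one zero per cell. Its logarithm is then, up to constants, the Green function of a torus. Lin and Wang [12] proved that this function has at most five critical points, and Bergweiler and Eremenko [14] gave a proof by anti-holomorphic dynamics. Proposition 1 in Appendix A extends this count, in the form of a density bound, to every nonzero $F\in\mathcal F$.

The proof of Theorem 1 does not give explicit frame bounds. It also uses that the bracket in (1) has degree one in $\bar z$, so it does not cover Hermite functions of higher order.

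## IV. Density Threshold of General Non-Gaussian Windows

We now turn to arbitrary smooth windows. One might expect $D^*(g)$ to be close to 1 when $g$ is close to a Gaussian. The next result rules this out.

**Theorem 3.** *Let $g\ne0$ be a Schwartz function that is not a Gaussian. Then there is a doubly periodic separated set $\Lambda$ with $D^-(\Lambda)\ge4/3$ such that $\mathcal G(g,\Lambda)$ is not a frame. In particular, $D^*(g)\ge4/3$.*

*Proof:* See Appendix C. ∎

The periodic impulse trains and the index count in the proof are due to Belov and Mironov [9], whose theorem covers a wider class of windows. They force one zero of negative index in a period cell of area $N$. We show that at least $N/6$ such zeros can be forced simultaneously. We do not claim that the constant $4/3$ is optimal.

## Appendix A

*Proof of Theorem 1:* By the frame criterion and (1), it suffices to prove the following statement.

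**Proposition 1.** *Let $b\in\mathbb C$ and $0\ne F\in\mathcal F$. If $F'(z)=\pi(\bar z+b)F(z)$ on a separated set $\Gamma\subset\mathbb C$, then $D^-(\Gamma)\le5$.*

We use the theorem of Khavinson and Neumann [11, Th. 1]: *if $s$ is a rational function of degree $d\ge2$, then $s(z)=\bar z$ has at most $5d-5$ solutions in $\mathbb C$.*

We may assume that $D^-(\Gamma)>0$. Then there is $L$ such that every closed disc of radius $L$ meets $\Gamma$. Fix $\delta>0$ such that the closed discs of radius $\delta$ about the points of $\Gamma$ are disjoint. The constants below may depend on $F$ and $\Gamma$.

**Step 1: The zeros of $F$.** Let $Z$ be the multiset of zeros of $F$. Let $n(R)$ count its points in $|z|\le R$ with multiplicity, and let $n_0(R)$ count them without multiplicity. Jensen's formula gives
$$\int_1^R \frac{n(t)}{t}\,dt\le\frac{\pi R^2}{2}+C.$$
Consequently,
$$n(R)\le C(1+R^2),\qquad \liminf_{R\to\infty}\frac{n(R)}{\pi R^2}\le1. \tag{2}$$
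Put $r=F'/(\pi F)-b$. Since $F$ has order at most 2, Hadamard's factorization theorem gives
$$r''(z)=\frac2\pi\sum_{a\in Z}(z-a)^{-3}. \tag{3}$$
Every $\lambda\in\Gamma$ is either a multiple zero of $F$ or a solution of $r(\lambda)=\bar\lambda$.

We measure the number of zeros near $\lambda$ by
$$\nu(\lambda)=\sum_{a\in Z}(1+|a-\lambda|)^{-5/2}.$$
There is a constant $C_1$ such that
$$\sum_{\lambda\in\Gamma,\ |\lambda|\le R}\nu(\lambda)\le C_1R^2,\qquad R\ge1. \tag{4}$$
Indeed, because $\Gamma$ is separated, each of the $O(R^2)$ zeros with $|a|\le2R$ contributes $O(1)$ to this sum. The remaining zeros contribute at most $C\sum_{|a|>2}|a|^{-5/2}<\infty$ for each of the $O(R^2)$ points $\lambda$.

**Step 2: Exclusion of approximate zero curves.**

**Lemma 1.** *For every $K>0$ there is $\tau>0$ with the following property. If $\lambda\in\Gamma$ and $\nu(\lambda)\le K$, then every path in $\overline{B(\lambda,\delta)}$ from $\lambda$ to the boundary circle contains a point at which $|r(z)-\bar z|>\tau$.*

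*Proof:* Suppose not. Then there are $\lambda_j\in\Gamma$ with $\nu(\lambda_j)\le K$ and paths $E_j$ in $\overline{B(0,\delta)}$ from $0$ to the boundary such that
$$\sup_{z\in E_j}|r_j(z)-\bar z|\to0,\qquad r_j(z)=r(z+\lambda_j)-\bar\lambda_j. \tag{5}$$
The multisets $Z_j=Z-\lambda_j$ satisfy $\sum_{a\in Z_j}(1+|a|)^{-5/2}\le K$. After passing to a subsequence, they converge locally, with multiplicities, to a discrete multiset $Z_\infty$ satisfying the same bound. We may also assume that $E_j$ converges in the Hausdorff metric to a compact set $E$. This set is connected and contains both $0$ and a point of modulus $\delta$. Hence $E\setminus Z_\infty$ is uncountable.

Fix $z_0\notin Z_\infty$. By (3), for large $j$ there are constants $A_j,B_j$ such that
$$r_j(z)=A_jz+B_j+\frac1\pi\sum_{a\in Z_j}\frac{(z-z_0)^2}{(z-a)(z_0-a)^2}.$$
For $z$ in a fixed compact set and large $T$, the terms with $|a|>T$ contribute $O(KT^{-1/2})$, uniformly in $j$. The sums therefore converge locally uniformly on $\mathbb C\setminus Z_\infty$.

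Apply (5) along two sequences of points of $E_j$ tending to distinct points of $E\setminus Z_\infty$. This shows that $A_j$ and $B_j$ are bounded. Along a further subsequence, $r_j\to r_\infty$ locally uniformly on $\mathbb C\setminus Z_\infty$. The limit is meromorphic in $\mathbb C$ with pole set $Z_\infty$, and
$$r_\infty(z)=\bar z\qquad\text{on }E\setminus Z_\infty.$$

We now use the classical reflection argument for Schwarz functions [15]. Let $r^*(w)=\overline{r_\infty(\bar w)}$. The function $r^*\circ r_\infty$ is meromorphic on the connected open set $\mathbb C\setminus Z_\infty$. It equals the identity on the uncountable set $E\setminus Z_\infty$, and hence on all of $\mathbb C\setminus Z_\infty$. Thus $r_\infty$ is injective off its poles. It has at most one pole, since otherwise it would take large values twice. An injective meromorphic function on $\mathbb C$ is a Möbius map.

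Clearing the denominator in $r_\infty(z)=\bar z$ now shows that the solution set $X$ of this equation lies on a circle or a line. We can therefore choose a closed disc of radius $L$ that is disjoint from $X\cup Z_\infty$. For large $j$, this disc contains neither a point of $Z_j$ nor a solution of $r_j(z)=\bar z$. It then contains no point of $\Gamma-\lambda_j$, which contradicts the choice of $L$. ∎

**Step 3: Persistence of solutions on average.** A degenerate solution may disappear under a perturbation. The next lemma shows that the opposite perturbation then produces two solutions.

**Lemma 2.** *Let $s$ be a rational function of degree at least 2, let $W(z)=s(z)-\bar z$, and let $\lambda$ not be a pole of $s$. Suppose that every path in $\overline{B(\lambda,\delta)}$ from $\lambda$ to the boundary circle contains a point at which $|W|\ge\tau'$. Let $N_\lambda(w)$ be the number of solutions of $W(z)=w$ in $B(\lambda,\delta)$. Then*
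$$N_\lambda(W(\lambda)+v)+N_\lambda(W(\lambda)-v)\ge2\qquad\text{for }0<|v|<\tau'-|W(\lambda)|.$$

*Proof:* Write $v=|v|e^{i\theta}$ and put $H(z)=e^{-i\theta}s(z)+e^{i\theta}z$. This rational function is nonconstant, and
$$\operatorname{Im}H=\operatorname{Im}(e^{-i\theta}W).$$
Since $H$ is a branched covering of the sphere, there is a continuous curve $\gamma$ on the sphere with $\gamma(0)=\lambda$ and $H(\gamma(t))=H(\lambda)+t$ for all $t\in\mathbb R$. This curve is injective. While it remains in the closed disc, the function
$$\phi(t)=e^{-i\theta}\bigl(W(\gamma(t))-W(\lambda)\bigr)$$
is continuous and real, and $\phi(0)=0$.

Consider $t>0$. If $\gamma$ reaches the boundary circle, then by hypothesis $|\phi|$ exceeds $|v|$ no later than the first time it does so. If $\gamma$ stays in the open disc, then $|s(\gamma(t))|\to\infty$, so $|\phi(t)|\to\infty$. In both cases, $\phi(t)=\pm|v|$ for some $t>0$ with $\gamma(t)\in B(\lambda,\delta)$. The same holds for some $t<0$, and the two points are distinct. ∎

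**Step 4: Rational approximation.** Fix $0<\eta<1/4$. For $R\ge2$, write
$$r(z)=\frac1\pi\sum_{a\in Z,\ |a|\le R}\frac1{z-a}+p_R(z),$$
where $p_R$ is holomorphic in $B(0,R)$. If $|z|\le(1-\eta)R$ and $|a|>R$, then $|z-a|\ge\eta|a|$. By (2) and (3), it follows that $|p_R''(z)|\le C_\eta$ for such $z$.

By Cauchy's estimates, for $k\ge2$ the $k$th Taylor coefficient of $p_R$ at $0$ has modulus at most $C_\eta((1-\eta)R)^{2-k}$. On $|z|\le(1-2\eta)R$, the Taylor polynomial of degree $m=\lceil R\rceil$ therefore approximates $p_R$ with error at most
$$C'_\eta R^2\Bigl(\frac{1-2\eta}{1-\eta}\Bigr)^{m}.$$
Replace $p_R$ by this polynomial. If its coefficient of $z^m$ vanishes, change that coefficient by an arbitrarily small amount. We obtain a rational function $s_R$ of degree $n_0(R)+m\ge2$ such that
$$\varepsilon_R:=\sup_{|z|\le(1-2\eta)R}|r(z)-s_R(z)|\to0\qquad\text{as }R\to\infty. \tag{6}$$
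The singularities of the difference in (6) are removable.

**Step 5: Counting.** Fix $K>0$ and take $\tau$ from Lemma 1. Let $R$ be so large that $\eta R>\delta$ and $2\varepsilon_R<\tau$. Put $W(z)=s_R(z)-\bar z$ and
$$\Gamma_R=\{\lambda\in\Gamma:\ |\lambda|\le(1-3\eta)R,\ F(\lambda)\ne0,\ \nu(\lambda)\le K\}.$$
For $\lambda\in\Gamma_R$ we have $|W(\lambda)|\le\varepsilon_R$. By Lemma 1 and (6), Lemma 2 applies with $\tau'=\tau-\varepsilon_R$. Integrating its conclusion over $|v|<\tau-2\varepsilon_R$ with respect to area gives
$$\int_{|w|<\tau}N_\lambda(w)\,dA(w)\ge\pi(\tau-2\varepsilon_R)^2.$$
The discs $B(\lambda,\delta)$ are disjoint. The Khavinson–Neumann theorem, applied to $s_R-w$, therefore gives $\sum_{\lambda\in\Gamma_R}N_\lambda(w)\le5(n_0(R)+m)$ for every $w$. Hence
$$\#\Gamma_R\le\frac{5(n_0(R)+m)}{(1-2\varepsilon_R/\tau)^2}=5n_0(R)+o(R^2).$$

It remains to count the other points of $\Gamma$ in $B(0,(1-3\eta)R)$. At most $n(R)-n_0(R)$ of them are zeros of $F$, because those zeros are multiple. By (4), at most $C_1R^2/K$ of them have $\nu(\lambda)>K$. Therefore
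$$\#\bigl(\Gamma\cap B(0,(1-3\eta)R)\bigr)\le5n(R)+\frac{C_1R^2}{K}+o(R^2).$$
Dividing by $\pi R^2$ and using (2), we obtain
$$(1-3\eta)^2D^-(\Gamma)\le5+\frac{C_1}{\pi K}.$$
Letting $K\to\infty$ and $\eta\to0$ proves Proposition 1, and hence Theorem 1. ∎

## Appendix B

*Proof of Theorem 2:* We work in the $z$-plane of (1). Translating $\Lambda$ does not affect the frame property, so we may assume that the vertices form a lattice $\Omega$ containing $0$. Each period cell has area 1 and contains two triangle centers and three edge midpoints. Thus $D^-(\Lambda)=5$.

Let $\sigma$ be the Weierstrass sigma function of $\Omega$. It satisfies
$$\sigma(z+\omega)=\pm\sigma(z)\,e^{\eta(\omega)(z+\omega/2)},\qquad\omega\in\Omega,$$
where the quasi-period map is additive. We can therefore write $\eta(\omega)=\alpha\omega+\beta\bar\omega$. Legendre's relation gives $\beta=\pi$. With $\zeta=e^{i\pi/3}$, the symmetry $\zeta\Omega=\Omega$ gives $\sigma(\zeta z)=\zeta\sigma(z)$ and $\eta(\zeta\omega)=\bar\zeta\,\eta(\omega)$. Hence $\alpha=0$.

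It follows that $u(z)=|\sigma(z)|^2e^{-\pi|z|^2}$ is invariant under translation by $\Omega$ and under multiplication by $\zeta$. In particular, $u$ is bounded, so $\sigma\in\mathcal F$.

The group generated by these symmetries contains the rotation by $\pi$ about each edge midpoint and the rotation by $2\pi/3$ about each triangle center. The gradient of $u$ therefore vanishes on $\Lambda$. Since $\sigma$ vanishes only on $\Omega$, we get $\sigma'(z)=\pi\bar z\,\sigma(z)$ on $\Lambda$. By (1) and the frame criterion, $\mathcal G(h_1,\Lambda)$ is not a frame. ∎

## Appendix C

*Proof of Theorem 3:* The functions $g$, $g'$, and $tg$ are linearly independent, because a linear relation among them would force $g$ to be zero or a Gaussian (see also [9, Lemma 1]). In this appendix, $z=(x,y)$ denotes a point of $\mathbb R^2$.

**Step 1: Periodization.** Let $M$ be a large integer and let $N=M^2$. For a Schwartz function $\varphi$, define $P\varphi\in\mathbb C^N$ by
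$$(P\varphi)_k=\sum_{l\in\mathbb Z}\varphi(k/M+lM),\qquad k\in\mathbb Z/N\mathbb Z.$$
The vector $\mathbf v(z)=Pg_z$ depends smoothly on $z$ and satisfies
$$\mathbf v(x+M,y)=e^{2\pi iMy}\,\mathbf v(x,y),\qquad \mathbf v(x,y+M)=\mathbf v(x,y). \tag{7}$$
Let $U_z$ be the span of $\mathbf v(z)$ and its partial derivatives $\mathbf v_x(z)$ and $\mathbf v_y(z)$. Differentiation shows that
$$U_z=\{P\varphi_z:\ \varphi\in\operatorname{span}(g,g',tg)\}.$$

For $\lambda=(j/M,l/M)$ with $j,l\in\mathbb Z$, we have $P\varphi_\lambda=\mathbf T_{j,l}P\varphi$, where $(\mathbf T_{j,l}\mathbf a)_k=e^{2\pi ilk/N}a_{k-j}$. The matrices $\mathbf T_{j,l}$ are unitary. Averaging first over $l$ and then over $j$ shows that, for every $N\times N$ matrix $\mathbf Q$,
$$\frac1{N^2}\sum_{j,l=0}^{N-1}\mathbf T_{j,l}\,\mathbf Q\,\mathbf T_{j,l}^{*}=\frac{\operatorname{tr}\mathbf Q}{N}\,\mathbf I. \tag{8}$$

By Riemann summation and rapid decay, $M^{-1}\langle P\varphi,P\psi\rangle\to\langle\varphi,\psi\rangle$ as $M\to\infty$, uniformly on bounded subsets of the Schwartz space. We can thus fix $M$ such that $\dim U_0=3$ and $\mathbf v(z)\ne0$ on $[0,1]^2$. Applying the matrices $\mathbf T_{j,l}$ then gives $\mathbf v(z)\ne0$ for every $z$.

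Let $A\subset\mathbb C^N$ be a subspace with $\dim A<N/3$, and let $\mathbf Q_A$ denote the orthogonal projection onto $A$. Since $U_\lambda=\mathbf T_{j,l}U_0$, identity (8) shows that the average of $\operatorname{tr}(\mathbf Q_A\mathbf Q_{U_\lambda})$ over the points $\lambda=(j/M,l/M)$ is $3\dim A/N<1$. A nonzero vector in $A\cap U_\lambda$ would make this trace at least 1. Hence
$$\dim U_\lambda=3\quad\text{and}\quad U_\lambda\cap A=\{0\}\qquad\text{for some }\lambda. \tag{9}$$

**Step 2: Zeros of negative index.** We inductively choose points $z_1,\dots,z_k$, distinct modulo $M\mathbb Z^2$, and numbers $\mu_1,\dots,\mu_k$ with $\operatorname{Im}\mu_j<0$. We require that the subspace
$$A_k=\operatorname{span}\{\mathbf v(z_j),\ \mathbf v_x(z_j)+\mu_j\mathbf v_y(z_j):\ j\le k\}$$
contain none of the vectors $\mathbf v_y(z_1),\dots,\mathbf v_y(z_k)$. We start from $A_0=\{0\}$.

Suppose that $k<N/6$, and work in the quotient $\mathbb C^N/A_k$. By (9) and continuity, $\mathbf v$, $\mathbf v_x$, and $\mathbf v_y$ are linearly independent in this quotient on a nonempty open set. On that set, the line spanned by $\mathbf v(z)$ takes infinitely many values. Choose $z_{k+1}$ there so that this line contains none of the $k$ nonzero classes $\mathbf v_y(z_j)$. Since $\mathbf v(z_{k+1})\notin A_k$, relation (7) shows that $z_{k+1}$ is a new point modulo $M\mathbb Z^2$.

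As $\mu$ varies, the planes spanned by $\mathbf v(z_{k+1})$ and $\mathbf v_x(z_{k+1})+\mu\mathbf v_y(z_{k+1})$ meet pairwise only in the line just chosen. Each class $\mathbf v_y(z_j)$ with $j\le k$ therefore lies in at most one of these planes. The class $\mathbf v_y(z_{k+1})$ lies in none of them. Choosing $\mu_{k+1}$ in the lower half-plane, outside a finite set, completes the induction step.

The construction continues until $k\ge N/6$. For $\mathbf c\in\mathbb C^N$, put $G_{\mathbf c}(z)=\mathbf c^T\mathbf v(z)$. A complex vector space is not a finite union of proper subspaces, so we can choose $\mathbf c$ annihilating $A_k$ with $\mathbf c^T\mathbf v_y(z_j)\ne0$ for all $j\le k$. At each $z_j$ we then have $G_{\mathbf c}=0$ and $\partial_xG_{\mathbf c}=-\mu_j\,\partial_yG_{\mathbf c}$. The real Jacobian determinant at $z_j$ is
$$\operatorname{Im}\bigl(\overline{\partial_xG_{\mathbf c}}\;\partial_yG_{\mathbf c}\bigr)=\operatorname{Im}\mu_j\;|\partial_yG_{\mathbf c}|^2<0.$$

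**Step 3: Counting.** These $k$ nondegenerate zeros persist under small changes of $\mathbf c$. Since $\mathbf v$ never vanishes, the map $(\mathbf c,z)\mapsto G_{\mathbf c}(z)$ is a submersion. By the parametric transversality theorem, we may therefore perturb $\mathbf c$ so that all zeros of $G_{\mathbf c}$ are nondegenerate. The zero set $\Lambda$ is then closed, discrete, and $M\mathbb Z^2$-periodic, and hence separated.

By (7), $G_{\mathbf c}$ has winding number $N$ along the boundary of any period square that has no zeros on its boundary. Let $n_+$ and $n_-$ count the zeros in this square with positive and negative Jacobian. Then $n_+-n_-=N$ and $n_-\ge N/6$, so
$$D^-(\Lambda)=\frac{n_++n_-}{N}\ge\frac43.$$
Finally, extend $\mathbf c$ periodically and put $f=\sum_{k\in\mathbb Z}\bar c_k\,\delta_{k/M}$. This is a nonzero element of $M^\infty$, and $\langle f,g_z\rangle=\overline{G_{\mathbf c}(z)}$ vanishes on $\Lambda$. By the frame criterion, $\mathcal G(g,\Lambda)$ is not a frame. ∎
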